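\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rough time-dependent coefficients without Neumann data]{Recovery of rough time-dependent damping coefficients and potentials in wave equations without Neumann data}
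\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determination of $a$ and $q$ in $\pd_t^2u-\Delta u+a(t,x)\pd_tu+q(t,x)u=0$ on $(0,T)\times\Omega$, where $\Omega\subset\R^n$, $n\geq2$, is a bounded Lipschitz domain. The inputs are the initial data and Dirichlet data on a set $U\subset\pd\Omega$. The outputs are $u(T,\cdot)$ and Neumann data on a set $V\subset\pd\Omega$. We prove uniqueness for every $T>0$ whenever $U\cup V$ covers $\pd\Omega$. In particular $V$ may be empty. We only require $a\in L^1_tL^\infty_x$ and $q\in L^1_tL^n_x$ (or $q\in L^1_tL^p_x$ with $p>2$ if $n=2$), and the coefficients need not be known on the boundary. We also treat vanishing initial displacement, local data, and Riemannian manifolds with injective geodesic ray transform.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Fix $T>0$ and a bounded Lipschitz domain $\Omega\subset\R^n$, $n\geq2$, with outward unit normal $\nu$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\pd\Omega$. We are interested in the equation
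\begin{equation}\label{wave}
L_{a,q}u:=\Box u+a(t,x)\pd_tu+q(t,x)u=0\quad\text{in }Q,\qquad\Box=\pd_t^2-\Delta .
\end{equation}
Let $p=n$ if $n\geq3$, and let $p\in(2,\infty)$ be arbitrary if $n=2$. A pair $(a,q)$ of measurable functions on $Q$ is called \emph{admissible} if $a$ is real valued and
\[
\int_0^T\big(\norm{a(t,\cdot)}_{L^\infty(\Omega)}+\norm{q(t,\cdot)}_{L^p(\Omega)}\big)\,dt<\infty .
\]
This is the usual condition for the energy estimate, and it allows all $a,q\in L^\infty(Q)$ with $a$ real.

Let $\mathcal K=C([0,T];H^1(\Omega))\cap C^1([0,T];L^2(\Omega))$. For relatively open, possibly empty, sets $U,V\subset\pd\Omega$ we define
\[
\begin{aligned}
C_{a,q}(U,V)=\big\{&(u_{|\Sigma},\,u_{|t=0},\,\pd_tu_{|t=0},\,\pd_\nu u_{|(0,T)\times V},\,u_{|t=T}):\\
&u\in\mathcal K,\ L_{a,q}u=0,\ u=0\text{ on }(0,T)\times(\pd\Omega\setminus U)\big\}.
\end{aligned}
\]
The normal derivative is defined in Section 2. We write $C^0_{a,q}(U,V)$ for the smaller set obtained by requiring also $u_{|t=0}=0$. We ask for which $U$ and $V$ these sets determine $a$ and $q$.

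\subsection{Physical and mathematical motivations}
The coefficients describe the absorption and the restoring force of a medium that changes during the experiment. Sources are placed on $U$ and receivers on $V$, and one would like to use few of each. The case $V=\emptyset$ corresponds to shaking the medium and taking a single snapshot at time $T$.

Low regularity matters for two reasons. A damping that is switched on abruptly, or confined to a moving inclusion, is discontinuous. Also, when \eqref{wave} comes from linearizing a nonlinear equation, its coefficients are only as regular as the background solution.

\subsection{State of the art}
Time-independent potentials and damping coefficients were recovered from lateral boundary data in \cite{RS} and \cite{I1}. For time-dependent potentials, the link with integrals over light rays goes back to \cite{St,RSj}, and Isakov \cite{I} proved uniqueness in all of $Q$ from the full Cauchy data on $\pd Q$.

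The work closest to ours is due to Kian. For a $C^2$ domain and a unit vector $\omega_0$, let $V$ be a neighborhood of the face $\{\nu\cdot\omega_0\leq0\}$. It is shown in \cite[Theorem 1.1]{Ki1} that data of the form $C_{a,q}(\pd\Omega,V)$ determine $a\in W^{1,r}(Q)$, $r>n+1$, and $q\in L^\infty(Q)$, provided that $a$ is known on $\pd Q$. When $a=0$, data of the form $C^0_{0,q}(U,V)$ suffice, with $U$ a neighborhood of the opposite face \cite{Ki2}.

Later results extend these theorems in several directions. Hu and Kian \cite{HK} treated unbounded potentials without damping, with partial data for $q\in L^r(Q)$, $r>n+1$, or $q\in L^\infty(0,T;L^r(\Omega))$, $r>n$. Vector potentials are considered in \cite{KV}, and potentials on manifolds in \cite{KO}. Liu, Saksala and Yan \cite{LSY} extended \cite{Ki1} to conformally transversally anisotropic manifolds, for $a\in W^{1,\infty}(Q)$ and $q\in C(\overline Q)$ both known on $\pd Q$. All these partial data results observe $\pd_\nu u$ on a neighborhood of a whole face, as dictated by a Carleman estimate.

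With the full Dirichlet-to-Neumann map, first order coefficients were recovered in a subregion of $Q$ in \cite{FIKO,FK}. In \cite{FK} they are assumed continuous, with some Sobolev regularity in addition. An arbitrarily small $V$ is allowed in \cite{KKV}, for time-independent coefficients known near $\pd\Omega$.

\subsection{Main results}
In all statements $(a_1,q_1)$ and $(a_2,q_2)$ are admissible, $T>0$ is arbitrary, and equalities between coefficients hold almost everywhere.

\begin{Thm}\label{t1}
Assume that $\pd\Omega\setminus(U\cup V)$ has surface measure zero. Then
\begin{equation}\label{H}
C_{a_1,q_1}(U,V)=C_{a_2,q_2}(U,V)
\end{equation}
implies $a_1=a_2$ and $q_1=q_2$ in $Q$. The same is true if $\pd\Omega\setminus(U\cup V)$ is contained in a compact convex set $K$ such that $K\cap\Omega$ has Lebesgue measure zero.
\end{Thm}

The choice $U=\pd\Omega$, $V=\emptyset$ shows that the map
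\[
(u_{|\Sigma},u_{|t=0},\pd_tu_{|t=0})\longmapsto u_{|t=T}
\]
determines both coefficients. Hence \cite[Theorem 1.1]{Ki1} remains true after one deletes the Neumann measurement, the Sobolev regularity of $a$, and the hypothesis $a_1=a_2$ on $\pd Q$ (see Remark \ref{r2}). One may also take $U=\emptyset$ and $V=\pd\Omega$, or split the boundary in any way between sources and receivers. The last sentence of the theorem allows a flat piece of $\pd\Omega$, or the boundary of a convex cavity, to carry neither.

The second result uses only the initial velocity as an input at $t=0$.

\begin{Thm}\label{t2}
Assume that
\begin{equation}\label{H0}
C^0_{a_1,q_1}(U,V)=C^0_{a_2,q_2}(U,V).
\end{equation}
\begin{enumerate}
\item Suppose that, for some $\omega_0\in\mathbb S^{n-1}$ and $\eps>0$, we have $\{\nu\cdot\omega_0>-\eps\}\subset U$ and $\{\nu\cdot\omega_0<\eps\}\subset V$ up to null sets. Then $(a_1,q_1)=(a_2,q_2)$ in $Q$.
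\item Suppose that $\Omega$ is strictly convex, that $U$ and $V$ are nonempty, and that $U\cup V=\pd\Omega$. Then $(a_1,q_1)=(a_2,q_2)$ in $Q$.
\item For arbitrary $U$ and $V$, we have $(a_1,q_1)=(a_2,q_2)$ in $(0,T)\times(\Omega\setminus K)$, where $K$ is the convex hull of $\pd\Omega\setminus(U\cap V)$.
\end{enumerate}
\end{Thm}

Part (1) recovers the damping from the type of data that \cite{Ki2} uses for the potential alone. Part (3) applies to local data $U=V$, and is a hyperbolic counterpart of a theorem of Kenig and Salo \cite{KS}.

All the definitions above make sense when $\Omega$ is a Lipschitz domain with nonempty boundary in a smooth closed Riemannian manifold, $\Delta$ being the Laplace--Beltrami operator. A \emph{chord} of $\Omega$ is the restriction of a unit speed geodesic $\gamma$ to a bounded connected component of $\gamma^{-1}(\Omega)$. ``Almost every chord'' refers to the Liouville measure on the unit vectors tangent to chords.

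\begin{Thm}\label{t3}
In the Riemannian setting, assume that $0$ is the only function in $L^2(\Omega)$ whose integrals over almost all chords vanish. If $\pd\Omega\setminus(U\cup V)$ has surface measure zero, then \eqref{H} implies $a_1=a_2$ and $q_1=q_2$ in $Q$.
\end{Thm}

This applies for instance to simple manifolds \cite{Mu,SU} and to the manifolds of dimension $n\geq3$ with a strictly convex foliation considered in \cite{UV}. No product structure is needed.

\begin{rem}[What cannot be removed]
Uniqueness fails for $U=V=\emptyset$. Indeed, for a real function $\psi\in C_c^\infty(0,T)$,
\[
L_{a,q}(e^\psi u)=e^\psi L_{a+2\psi',\,q+\psi''+\psi'^2+a\psi'}\,u ,
\]
and multiplication by $e^{\psi}$ changes none of the remaining data. By finite speed of propagation, the region $t<\dist(x,\pd\Omega)$ is invisible if all initial data vanish, and the region $T-t<\dist(x,\pd\Omega)$ is invisible if nothing is observed at time $T$.
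\end{rem}

\begin{rem}[What is left open]
We do not know whether local data on an arbitrary nonempty set $U=V$ also determine the coefficients inside the set $K$ of Theorem \ref{t2}(3). There one would have to invert a transform along rays reflected by $\pd\Omega$. Nor do we know whether \eqref{H} can be replaced by \eqref{H0} for every pair $(U,V)$ in Theorem \ref{t1}.
\end{rem}

The proofs use no Carleman estimate. We pair a solution of \eqref{wave} with a solution of the adjoint equation, both concentrated on a chord. The first may cross the boundary through $U$, and the second through $V$. At each end of the chord, one of them can therefore leave $\Omega$ and be absorbed. The other is reflected, but its reflected part is multiplied by a negligible function. So we never need a reflected parametrix.

A rough damping creates a second difficulty. It scatters energy to low frequencies, and for a single wave this could hide the contribution of $q$. We therefore average over an almost orthogonal family of waves, most of which must avoid the low frequencies.

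Several ingredients are borrowed. Averaging over the parameters of special solutions to lower the regularity was introduced by Haberman and Tataru \cite{HT} for the Calder\'on problem. We mollify the damping in the amplitudes as in \cite{Ki1}, and we reflect waves in time as in \cite{KO}. The passage from light rays to geodesics by moments in time is the argument of \cite{FIKO}.

\subsection{Outline}
Section 2 contains the functional setting and the integral identity. Section 3 proves estimates for averages over families of functions. Section 4 describes how such families propagate under a rough damping. The special solutions are built in Section 5, and the three theorems are proved in Section 6.

\section{Preliminary results}

From now on $\Omega$ lies in a closed Riemannian manifold $N$, and $E=N\setminus\overline\Omega$. A Euclidean domain is placed in a flat torus whose periods are large compared with its diameter. We extend the coefficients by zero to $\R\times N$, and set
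\[
a=a_2-a_1,\qquad q=q_2-q_1 .
\]
We abbreviate $L^1L^r$ for the measurable functions $c$ with $\int\norm{c(t)}_{L^r(N)}dt<\infty$. Inner products are linear in the first argument.

For $c\in L^p(N)$, multiplication by $c$ is a compact operator from $H^1(N)$ to $L^2(N)$, and its singular values satisfy
\begin{equation}\label{CBS}
s_j\leq C\norm{c}_{L^p}\,j^{-1/n},\qquad j\geq1 .
\end{equation}
In a Euclidean ball this is due to Cwikel \cite{Cw} for $n\geq3$ and to Birman and Solomyak \cite{BS} for $n=2$. A partition of unity transfers it to $N$.

\subsection{The normal derivative}
Consider the open sets $O_U=\Omega\cup U\cup E$ and $O_V=\Omega\cup V\cup E$. If $u\in\mathcal K$ and $\Box u\in L^1(0,T;L^2(\Omega))$, we define $\pd_\nu u_{|(0,T)\times V}$ as the functional
\begin{equation}\label{neu}
C_c^\infty((0,T)\times O_V)\ni\psi\longmapsto\int_Q\big(\nabla u\cdot\nabla\psi-\pd_tu\,\pd_t\psi-\psi\,\Box u\big).
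\end{equation}
By Green's formula this is the usual normal derivative when $u$ is smooth.

\subsection{Propagators}
For an open set $O\subset N$, let $X_O=H^1_0(O)\times L^2(O)$, a closed subspace of $H^1(N)\times L^2(N)$. Its elements are written $\bff=(f,f')$, where the prime is only a label. With the Dirichlet Laplacian of $O$, set
\[
\A\bff=(f',(\Delta-1)f),\qquad P\bff=(0,f'),\qquad\Theta\bff=(f,-f').
\]
The operator $\A$ is skew-adjoint on $X_O$, and $\Theta\A\Theta=-\A$. We consider systems
\begin{equation}\label{sys}
\pd_t\bff=(\A-c(t)P+R(t))\bff ,
\end{equation}
where $c\in L^1L^\infty$ is real, $R$ is a Bochner integrable function with values in the compact operators on $X_O$, and both vanish outside $[0,T]$.

Put $m(t)=\norm{c(t)}_{L^\infty}+\norm{R(t)}$. The Dyson series defines the propagator $S(t,s)$ of \eqref{sys}, and shows that $\norm{S(t,s)}\leq e^{\norm{m}_{L^1}}$ and
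\begin{equation}\label{short}
\sup_t\norm{S(t+h,t)-e^{h\A}}\to0\quad\text{as }h\to0 .
\end{equation}
The \emph{dual system} is \eqref{sys} with $(c,R)$ replaced by $(-c,-R^*)$. Its propagator from time $s$ to time $t$ is $S(s,t)^*$.

The equation $L_{a_j,q_j}u=0$, with the Dirichlet condition on $\pd O$, is the system \eqref{sys} with $c=a_j$ and $R(t)\bff=(0,(1-q_j(t))f)$ for $0<t<T$. We call it $(\mathrm S_j)$, and we call its dual $(\mathrm S_j^*)$.

The group $e^{t\A}$ propagates supports with speed at most one. So does $(\mathrm S_j)$, because the other terms in its Dyson series are local. For a solution $\bv$ of $(\mathrm S_j^*)$ we have $\ip{g}{v'(t)}=\ip{S(s,t)(0,g)}{\bv(s)}$ for all $g\in L^2$. Hence $\supp v'(t)$ lies within distance $|t-s|$ of $\supp\bv(s)$.

\subsection{The integral identity}
An \emph{incident wave} is a function $\bu:[0,T]\to X_{O_U}$ that solves $(\mathrm S_2)$ on $O_U$ except for finitely many jumps in $(0,T)$, all of which belong to $X_E$. A \emph{test wave} is a function $\bv:[0,T]\to X_{O_V}$ that solves $(\mathrm S_1^*)$ on $O_V$ except for finitely many such jumps, and satisfies $v'(T)=0$.

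\begin{lem}\label{l-id}
Let $\bu$ be an incident wave and $\bv$ a test wave. Assume either \eqref{H}, or \eqref{H0} and $u(0)=0$. Then
\begin{equation}\label{id}
\int_0^T\ip{au'+qu}{v'}\,dt=0 .
\end{equation}
\end{lem}

\begin{proof}
The jumps of $\bu$ vanish in $\Omega$. So $u_{|Q}$ belongs to $\mathcal K$ and solves $L_{a_2,q_2}u=0$. Its trace vanishes outside $U$, since $u(t)\in H^1_0(O_U)$. By hypothesis there is $\tilde u\in\mathcal K$ with $L_{a_1,q_1}\tilde u=0$ and the same data. The difference $w=\tilde u-u$ satisfies
\[
L_{a_1,q_1}w=au'+qu,\qquad w_{|\Sigma}=0,\qquad w(0)=\pd_tw(0)=w(T)=0,\qquad\pd_\nu w_{|(0,T)\times V}=0 .
\]
Extend $w$ by zero. Then $\bw=(w,\pd_tw)\in C([0,T];X_{O_V})$, and \eqref{neu} shows that the equation for $w$ holds in distributions on $(0,T)\times O_V$. Testing against the Dirichlet eigenfunctions of $O_V$, we see that $\bw$ is given by Duhamel's formula for $(\mathrm S_1)$ on $O_V$ with source $(0,au'+qu)$. Therefore, between the jumps of $\bv$,
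\[
\frac d{dt}\ip{\bw}{\bv}=\ip{au'+qu}{v'} .
\]
The function $\ip{\bw}{\bv}$ is continuous across the jumps, because $\bw(t)$ is orthogonal to $X_E$. It vanishes at $t=0$. It also vanishes at $t=T$, where $w=0$ and $v'=0$.
\end{proof}

\begin{rem}\label{r2}
Suppose that $\Omega$ is $C^2$, that the coefficients are bounded, and that the data sets of \cite{Ki1} coincide. A solution $u\in\mathcal K$ of $L_{a_2,q_2}u=0$ has $\Box u\in L^2(Q)$, so its Dirichlet and initial data are allowed inputs in \cite{Ki1}. The solution for $(a_1,q_1)$ with these inputs is $u+w$, where $w\in\mathcal K$ solves $L_{a_1,q_1}w=a\pd_tu+qu$ with zero Dirichlet and initial data. The hypothesis gives $w(T)=0$. By symmetry, \eqref{H} holds with $U=\pd\Omega$ and $V=\emptyset$.
\end{rem}

\subsection{Regular geodesics}
Let $Z=\{(x,\xi)\in T^*N:1<|\xi|<2\}$, with the Liouville measure and the projection $\pi:Z\to N$. Let $\varphi_t$ be the Hamiltonian flow of $|\xi|$, and let $H$ be its generator. The flow preserves the measure, and $\gamma_\theta(t)=\pi\varphi_t\theta$ is a unit speed geodesic. For a function $c$ on $\R\times N$ we write
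\[
c^\theta(t)=c(t,\gamma_\theta(t)).
\]

Call $\theta$ \emph{regular} if $\gamma_\theta(0),\gamma_\theta(T)\notin\pd\Omega$, and if $\gamma_\theta$ meets $\pd\Omega$ only transversally, at points where $\pd\Omega$ is differentiable. At each such point the geodesic passes from $E$ to $\Omega$ or from $\Omega$ to $E$.

Almost every $\theta$ is regular, and almost every geodesic avoids any given null subset of $\pd\Omega$. Indeed, the covectors over $\pd\Omega$ that must be avoided form a null set in the Lipschitz manifold $\pi^{-1}(\pd\Omega)$. The map $(s,\theta)\mapsto\varphi_{-s}\theta$ from $\R\times\pi^{-1}(\pd\Omega)$ to $Z$ is locally Lipschitz between spaces of the same dimension, so it preserves null sets.

\section{Averaged estimates}

Let $(e_k)$ be an orthonormal basis of $L^2(N)$ with $(1-\Delta)e_k=\mu_k^2e_k$ and $\mu_k\geq1$. A \emph{family} is a collection $f=(f_{\lambda,k})$ indexed by the integers $\lambda\geq1$ and the $k$ such that $\lambda\leq\mu_k\leq2\lambda$. We put $h=1/\lambda$ and omit the indices, so that $e$ and $\mu$ stand for $e_k$ and $\mu_k$. Limits are taken as $\lambda\to\infty$, and we average with
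\[
\E f=(2\pi h)^n\sum_kf_{\lambda,k}.
\]
By Weyl's law, $\E1$ is bounded. For families in a Hilbert space we set
\[
[f]=\limsup\big(\E\norm{f}^2\big)^{1/2},
\]
and we write $f\approx g$ if $[f-g]=0$. For scalar families, $f\approx g$ means $\E|f-g|\to0$. Whenever we integrate such relations in time, the averages are dominated by an integrable function of $t$. Minkowski's inequality and Fatou's lemma then apply, and we use them without comment.

A family is \emph{Bessel} with bound $M$ if $\sum_k|\ip{f_{\lambda,k}}{g}|^2\leq M^2\norm{g}^2$ for all $\lambda$ and $g$. In that case $\norm{f_{\lambda,k}}\leq M$. The property is preserved by sums, by multiplication with bounded scalar families, and by uniformly bounded operators that do not depend on $k$. For a Hilbert--Schmidt operator $B$ we have
\begin{equation}\label{HS}
\E\norm{Bf}^2\leq(2\pi h)^nM^2\norm{B}_{HS}^2 .
\end{equation}
Approximation by finite rank operators gives $Bf\approx0$ for every fixed compact operator $B$.

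\begin{lem}\label{l-sv}
Let $f$ and $v$ be Bessel families in $H^1(N)$ and $L^2(N)$ respectively, with bound $M$, and let $c\in L^p(N)$. Then
\[
\lambda\,\E|\ip{cf}{v}|\leq CM^2\norm{c}_{L^p}.
\]
If moreover $f\approx0$ in $H^1(N)$, then $\lambda\ip{cf}{v}\approx0$.
\end{lem}

\begin{proof}
Write $cf=\sum_js_j\ip{f}{x_j}_{H^1}\,y_j$ with orthonormal systems $(x_j)$ and $(y_j)$. Fix $\vartheta\in(0,1]$ and split the sum at $j=(\vartheta\lambda)^n$. By the Cauchy--Schwarz inequality in $k$ and the Bessel property, the $j$th term contributes at most $M^2s_j$ to $\sum_k|\ip{cf}{v}|$. By \eqref{CBS},
\[
\sum_{j\leq(\vartheta\lambda)^n}s_j\leq C\norm{c}_{L^p}(\vartheta\lambda)^{n-1},
\]
and the remaining terms form an operator of norm at most $C\norm{c}_{L^p}(\vartheta\lambda)^{-1}$. Hence
\[
\lambda\,\E|\ip{cf}{v}|\leq C\norm{c}_{L^p}\big(M^2\vartheta^{n-1}+M\vartheta^{-1}\,\E\norm{f}_{H^1}\big).
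\]
The choice $\vartheta=1$ gives the first claim. For the second, let $\lambda\to\infty$ and then $\vartheta\to0$, using $n\geq2$.
\end{proof}

We next single out the families that oscillate in time with frequency $\mu$. Let $\M^\pm$ be the set of Bessel families $\bff$ in $X_O$ such that
\begin{equation}\label{M}
e^{\tau h\A}\bff\approx e^{\mp i\tau h\mu}\bff\qquad\text{for every }\tau\in\R .
\end{equation}
We have $\Theta\M^+=\M^-$. A Bessel family with $\bff\approx0$ belongs to both classes.

\begin{lem}\label{l-nc}
Let $\bff\in\M^\pm$ have Bessel bound $M$, and let $c\in L^\infty(N)$. Then
\begin{equation}\label{nc}
[cf']\leq CM\norm{c}_{L^2}.
\end{equation}
Moreover, for every Bessel family $v$ in $L^2(N)$,
\begin{equation}\label{conv}
\mu\ip{cf}{v}\approx\pm i\ip{cf'}{v}.
\end{equation}
\end{lem}

\begin{proof}
Let $D=i\A$, which is self-adjoint. Fourier inversion and \eqref{M} give
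\begin{equation}\label{G}
G(hD)\bff\approx G(\pm h\mu)\bff\qquad\text{for all }G\in C_c^\infty(\R).
\end{equation}
Fix an even $G$ equal to $1$ on $[-2,2]$, and put $\mathbf g=G(hD)\bff$, so that $\mathbf g\approx\bff$. Since $D^2$ acts as $1-\Delta$ on both components, we have $g'=G(hA)f'$, where $A=(1-\Delta)^{1/2}$ with the Dirichlet condition on $\pd O$. The Dirichlet heat kernel $k^O_t$ is dominated by the heat kernel of $N$. Hence
\[
\norm{c\,G(hA)}_{HS}^2\leq C\int_O|c(x)|^2k^O_{h^2}(x,x)\,dx\leq Ch^{-n}\norm{c}_{L^2}^2 .
\]
Together with \eqref{HS}, this proves \eqref{nc}.

Now apply \eqref{G} to the function $sG(s)$. It shows that $hD\mathbf g\mp h\mu\bff$ is a Bessel family and is $\approx0$ in $X_O$. Its first component is $r=ihg'\mp h\mu f$. Thus $\mu f=\pm ig'\mp\lambda r$, where $g'\approx f'$ in $L^2$, and where $r$ is Bessel and $\approx0$ in $H^1$. Lemma \ref{l-sv} gives $\lambda\ip{cr}{v}\approx0$, and \eqref{conv} follows.
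\end{proof}

\section{Approximation of the damping coefficient}

In this section $S$ is the propagator of a system \eqref{sys} on an arbitrary open set $O$. Applying the heat semigroup of $N$ and a convolution in time, we obtain real functions $c_\eps\in C_c^\infty(\R\times N)$ with
\begin{equation}\label{moll}
\norm{c_\eps}_{L^1L^\infty}\leq\norm{c}_{L^1L^\infty},\qquad\norm{c_\eps-c}_{L^1L^2}\to0\quad\text{as }\eps\to0 .
\end{equation}
No rate of convergence will be needed, since we always let $\lambda\to\infty$ before $\eps\to0$.

\subsection{Conservation of the frequency}

\begin{lem}\label{l-freq}
If $\bff\in\M^\pm$, then $S(t,s)\bff\in\M^\pm$.
\end{lem}

\begin{proof}
Let $S_\eps$ be the propagator with $c_\eps$ in place of $c$, and let $B=-c_\eps P+R$. This function is Bochner integrable in the operator norm. Since $S_\eps(t+r,s+r)$ is the propagator associated with $B(\cdot+r)$,
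\[
\norm{S_\eps(t+r,s+r)-S_\eps(t,s)}\leq C\norm{B(\cdot+r)-B}_{L^1}\to0\quad\text{as }r\to0 .
\]
We combine this with \eqref{short} and the identity
\[
S_\eps(t+r,t)S_\eps(t,s)=S_\eps(t+r,s+r)S_\eps(s+r,s).
\]
It follows that the commutator of $e^{r\A}$ and $S_\eps(t,s)$ tends to zero in norm as $r\to0$. Taking $r=\tau h$, we find that $S_\eps(t,s)$ preserves $\M^\pm$. By \eqref{moll}, the Bessel bound of $S_\eps(t,s)\bff$ is uniform in $\eps$, $t$ and $s$.

Duhamel's formula reads
\[
(S-S_\eps)(t,s)\bff=\int_s^tS(t,r)\,(c_\eps-c)(r)\,PS_\eps(r,s)\bff\,dr .
\]
By \eqref{nc}, it implies $[(S-S_\eps)(t,s)\bff]\leq C\norm{c_\eps-c}_{L^1L^2}$. Letting $\eps\to0$ gives \eqref{M} for $S(t,s)\bff$.
\end{proof}

\begin{lem}\label{l-orth}
Let $\bu$ and $\bv$ be families of solutions, on an interval $I\subset[0,T]$, of two systems of the form \eqref{sys}, possibly on different open sets. Suppose that $\bu(t)\in\M^\pm$ and $\bv(t)\in\M^\mp$ for $t\in I$. Then, for every $d\in L^1L^\infty$,
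\[
Y:=\int_I\ip{d(t)u'(t)}{v'(t)}\,dt\approx0 .
\]
\end{lem}

\begin{proof}
By \eqref{nc}, $\limsup\E|Y|\leq C\norm{d}_{L^1(I;L^2)}$. We may therefore assume that $d$ is smooth and compactly supported in the interior of $I\times N$. By \eqref{short} and \eqref{M},
\[
\bu(t+h)\approx e^{\mp ih\mu}\bu(t),\qquad\bv(t+h)\approx e^{\pm ih\mu}\bv(t).
\]
The change of variable $t\mapsto t+h$ then gives $Y\approx e^{\mp2ih\mu}Y$. Since $1\leq h\mu\leq2$, we have $|1-e^{\mp2ih\mu}|\geq2\sin1$, and so $Y\approx0$.
\end{proof}

\subsection{Wave packets}
Let $\Op$ be the standard left semiclassical quantization on $N$, defined with a partition of unity. For $b\in L^2(Z)$ and $d\in L^\infty(N)$ we have
\[
d\Op(b)=\Op(db),\qquad\norm{\Op(b)}_{HS}\leq Ch^{-n/2}\norm{b}_{L^2},
\]
the second relation being Plancherel's theorem. The functions in the range of $\Op(b)$ are supported in $\pi(\supp b)$.

We use the following consequences of the symbolic calculus \cite[Chapters 14 and 15]{Zw}. For $b\in C_c^\infty(Z)$, the operator $\Op(b)$ is $O(1)$ on $L^2$ and $O(\lambda)$ from $L^2$ to $H^1$. The commutator $h[\Delta,\Op(b)]$ has principal symbol $2i|\xi|Hb$, so that
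\begin{equation}\label{comm}
\mu^{-1}[\Delta,\Op(b)]e=2i\Op(Hb)e+O(h)\quad\text{in }L^2 .
\end{equation}
These bounds are uniform in $k$, and for $b$ in a bounded subset of $C_c^\infty(Z)$. Finally, the trace formula gives the local Weyl law
\begin{equation}\label{weyl}
\E\ip{\Op(b)e}{\Op(\beta)e}\to\int_Zb\overline\beta .
\end{equation}
By the Hilbert--Schmidt bound, \eqref{weyl} extends from $C_c^\infty(Z)$ to all $b,\beta\in L^2(Z)$.

For $b\in C_c^\infty(Z)$ with $\pi(\supp b)\subset O$, define a Bessel family in $X_O$ by
\[
\Phi^\pm(b)=\big(\pm i\mu^{-1}\Op(b)e,\ \Op(b)e\big).
\]
Note that $\Theta\Phi^+(b)=-\Phi^-(b)$. By \eqref{comm},
\[
(\A\pm i\mu)\Phi^\pm(b)=\big(0,\pm i\mu^{-1}[\Delta,\Op(b)]e\big)=O(1),
\]
and hence $\Phi^\pm(b)\in\M^\pm$. Also $\mu^{-2}\norm{\Op(b)e}_{H^1}^2=\norm{\Op(b)e}_{L^2}^2+O(h)$ by \eqref{comm}, so that
\begin{equation}\label{normPhi}
[\Phi^\pm(b)]=\sqrt2\,\norm{b}_{L^2}.
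\end{equation}

\begin{lem}\label{l-go}
Let $I\subset[0,T]$ be a compact interval, $s\in I$ and $\psi\in C_c^\infty(Z)$. Suppose that $F_t:=\pi\varphi_{\pm(t-s)}(\supp\psi)\subset O$ for all $t\in I$. Define
\[
\bu(t)=S(t,s)\,e^{\mp is\mu}\Phi^\pm(\psi),\qquad
b_t(\varphi_{\pm(t-s)}\theta)=\psi(\theta)\exp\Big(-\frac12\int_s^tc\big(r,\gamma_\theta(\pm(r-s))\big)dr\Big).
\]
Then, for each $t\in I$:
\begin{enumerate}
\item $u'(t)\approx e^{\mp it\mu}\Op(b_t)e$;
\item $\bu(t)$ is a limit, for the seminorm $[\,\cdot\,]$, of families in $X_O$ supported in $F_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $b_t^\eps$ as $b_t$, with $c_\eps$ in place of $c$. It is smooth, bounded uniformly in $\eps$, and converges to $b_t$ in $L^2(Z)$. It solves the transport equation $2(\pd_t\pm H)b^\eps_t+c_\eps b^\eps_t=0$. Put
\[
z(t)=\pm i\mu^{-1}e^{\mp it\mu}\Op(b_t^\eps)e,\qquad\bz=(z,\pd_tz).
\]
Then $\bz(t)$ is supported in $F_t$, and $\bz(t)=e^{\mp it\mu}\Phi^\pm(b_t^\eps)+O_\eps(h)$. Using $(1-\Delta)e=\mu^2e$ and \eqref{comm}, we get
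\[
\begin{aligned}
(\pd_t^2+1-\Delta)z&=e^{\mp it\mu}\big(2\Op(\pd_tb_t^\eps)\mp i\mu^{-1}[\Delta,\Op(b_t^\eps)]\big)e+O_\eps(h)\\
&=-e^{\mp it\mu}\Op(c_\eps b_t^\eps)e+O_\eps(h).
\end{aligned}
\]
Moreover $R(t)\bz(t)\approx0$, because $R(t)$ is compact. Thus, for almost every $t$,
\[
(\pd_t-\A+cP-R)\bz\approx\big(0,\ e^{\mp it\mu}\Op((c-c_\eps)b_t^\eps)e\big).
\]
By \eqref{weyl}, the seminorm of the right-hand side is at most $C\norm{(c-c_\eps)(t)}_{L^2}$, with $C$ independent of $\eps$. Since $\bz(s)\approx\bu(s)$, Duhamel's formula gives
\[
[\bu(t)-\bz(t)]\leq C\norm{c-c_\eps}_{L^1L^2}.
\]
Both claims follow as $\eps\to0$.
\end{proof}

\section{Geometric optics solutions}

Let $\theta_0\in Z$ be regular and put $\gamma=\gamma_{\theta_0}$. Let $\gamma_{|(s_-,s_+)}$ be a chord such that $(s_-,s_+)$ meets $(0,T)$, with endpoints $y_\pm=\gamma(s_\pm)$. We consider two cases.
\begin{itemize}
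\item[(A)] Condition \eqref{H} holds, and $y_-,y_+\in U\cup V$.
\item[(B)] The domain is Euclidean, condition \eqref{H0} holds, $y_-\in U$ and $y_+\in V$.
\end{itemize}
Put $t_-=\max(s_-,0)$ and $t_+=\min(s_+,T)$. For small $\delta>0$, set
\[
\tau_-=\max(s_--\delta,0),\quad\tau_+=\min(s_++\delta,T),\quad I=[t_-+\delta,t_+-\delta],\quad W=[\tau_-,\tau_+]\setminus I .
\]
Since $\theta_0$ is regular, for small $\delta$ one of the following two situations occurs at the upper end. Either $\tau_+=T<s_+$. Or $\tau_+=s_++\delta<T$, and $\gamma((s_+,\tau_+])\subset E$. The lower end behaves in the same way.

Let $\phi\in C_c^\infty(Z)$ be real, with $\norm{\phi}_{L^2}=1$ and with support in a small ball $B(\theta_0,\rho)$. Put $\phi_t=\phi\circ\varphi_{-t}$. Given two times $\sigma_1$ and $\sigma_2$, define
\begin{equation}\label{amp}
b_t(\varphi_t\theta)=\phi(\theta)\exp\Big(-\frac12\int_{\sigma_2}^ta_2^\theta\Big),\qquad
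\beta_t(\varphi_t\theta)=\phi(\theta)\exp\Big(\frac12\int_{\sigma_1}^ta_1^\theta\Big).
\end{equation}

\begin{prop}\label{p-go}
In both cases, for each small $\delta$ there are $\sigma_1,\sigma_2\in[0,T]$ with the following property. For all small $\rho$ there are families $\bu_\pm(t),\bv_\pm(t)\in\M^\pm$, with Bessel bounds uniform in $t$, that solve $(\mathrm S_2)$ on $O_U$ and $(\mathrm S_1^*)$ on $O_V$ respectively for $t\neq\tau_\pm$, and such that:
\begin{enumerate}
\item $\bu=\bu_++\bu_-$ is an incident wave and $\bv=\bv_++\bv_-$ is a test wave. In case \textup{(B)}, $u(0)=0$.
\item $[\bu_+(t)]+[\bv_+(t)]\leq C$, with $C$ independent of $t$, $\delta$ and $\phi$.
\item The relations
\begin{equation}\label{prof}
u_+'(t)\approx e^{-it\mu}\Op(b_t)e,\qquad v_+'(t)\approx e^{-it\mu}\Op(\beta_t)e
\end{equation}
both hold for $t\in I$, and at least one of them holds for each $t\in W\setminus\{\tau_\pm\}$. For $t\notin[\tau_-,\tau_+]$ we have $\bu_+(t)\approx0$ or $\bv_+(t)\approx0$.
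\item $\ip{d\,u_-'(t)}{v_-'(t)}\approx0$ for all $t$ and all $d\in L^\infty(N)$.
\item In case \textup{(B)}, the products $u'(t)\overline{v'(t)}$ are supported in any prescribed neighborhood of $\gamma([\tau_-,\tau_+])$ once $\rho$ is small enough.
\end{enumerate}
\end{prop}

\subsection{Absorbed solutions}
We first prove the proposition in case (A). Let $J$ be the orthogonal projection onto the orthogonal complement of $X_E$, in $X_{O_U}$ or in $X_{O_V}$. Choose $\sigma_1=\sigma_2=\sigma\in I$ and set
\[
\bu_+(\sigma)=\bv_+(\sigma)=e^{-i\sigma\mu}\Phi^+(\phi_\sigma).
\]
Starting from $\sigma$, solve $(\mathrm S_2)$ and $(\mathrm S_1^*)$ in both directions of time, with the following modification. If $\tau_+<T$, then on reaching $\tau_+$ we apply $J$ to $\bu_+$ if $y_+\in U$, and we apply $J$ to $\bv_+$ if $y_+\in V$. If $\tau_->0$, we do the same on reaching $\tau_-$, according to the position of $y_-$. The resulting jumps belong to $X_E$. Property (2) follows from \eqref{normPhi} and $\norm{J}\leq1$.

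Since $\gamma(I)\subset\Omega$, Lemma \ref{l-go} gives both relations \eqref{prof} on $I$ when $\rho$ is small. If $\tau_+=T$, it gives them on $[\sigma,T]$ as well.

Suppose now that $\tau_+<T$ and $y_+\in U$. Then $\gamma([\sigma,\tau_+])\subset O_U$, so Lemma \ref{l-go} applies to $\bu_+$ up to time $\tau_+$. At that time the set $F_t$ of the lemma lies in $E$. Part (2) of the lemma shows that applying $J$ leaves a Bessel family which is $\approx0$. Hence $\bu_+(t)\approx0$ for $t>\tau_+$. If $y_+\in V$, the same argument applies to $\bv_+$. The lower end is treated in the same way, and (3) is proved.

Each application of $J$ produces a Bessel family $\approx0$, which belongs to $\M^+$. So Lemma \ref{l-freq} gives $\bu_+(t),\bv_+(t)\in\M^+$ for all $t$.

Finally, put $\bu_-=0$, and let $\bv_-$ solve $(\mathrm S_1^*)$ on $[0,T]$ with $\bv_-(T)=\Theta\bv_+(T)$. Then $\bv_-(t)\in\M^-$ by Lemma \ref{l-freq}, and $v'(T)=0$. This proves (1), and (4) is trivial. \qed

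\subsection{Solutions with vanishing initial displacement}
We now treat case (B). Choose $\sigma_2=\tau_-$ and $\sigma_1=\tau_+$, and set
\[
\begin{aligned}
\bu_+(\tau_-)&=e^{-i\tau_-\mu}\Phi^+(\phi_{\tau_-}),&\qquad\bu_-(\tau_-)&=-\Theta\bu_+(\tau_-),\\
\bv_+(\tau_+)&=e^{-i\tau_+\mu}\Phi^+(\phi_{\tau_+}),&\qquad\bv_-(\tau_+)&=\Theta\bv_+(\tau_+).
\end{aligned}
\]
Let $\bu_\pm$ solve $(\mathrm S_2)$ for $t>\tau_-$ and vanish for $t<\tau_-$. Let $\bv_\pm$ solve $(\mathrm S_1^*)$ for $t<\tau_+$ and vanish for $t>\tau_+$. These families belong to $\M^\pm$ by Lemma \ref{l-freq}.

If $\tau_->0$, the jump of $\bu$ belongs to $X_E$ and $\bu(0)=0$. If $\tau_-=0$, then $u(0)=0$ by construction. The same alternative holds for $\bv$ at $\tau_+$, and (1) follows. Property (2) follows from \eqref{normPhi}. Since $y_-\in U$ and $y_+\in V$, we have
\[
\gamma([\tau_-,t_+-\delta])\subset O_U,\qquad\gamma([t_-+\delta,\tau_+])\subset O_V ,
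\]
and Lemma \ref{l-go} gives (3).

Choose $0<\eta<(\tau_+-\tau_-)/2$ so small that $\gamma([\tau_--\eta,\tau_-])$ and $\gamma([\tau_+,\tau_++\eta])$ avoid $\pd\Omega$. Let $r<\eta$ be such that
\[
\pi\varphi_t(\supp\phi)\subset\overline B(\gamma(t),r)\qquad\text{for }\tau_--\eta\leq t\leq\tau_++\eta .
\]
We may take $r\to0$ as $\rho\to0$. By finite speed of propagation, for $\tau_-\leq t\leq\tau_+$,
\begin{equation}\label{cones}
\supp u_\pm'(t)\subset\overline B(\gamma(\tau_-),r+t-\tau_-),\qquad\supp v_\pm'(t)\subset\overline B(\gamma(\tau_+),r+\tau_+-t).
\end{equation}
As $r\to0$, the intersection of these two balls shrinks to the point $\gamma(t)$, uniformly in $t$. This proves (5).

It remains to prove (4). Up to a scalar of modulus one, $\bu_-(\tau_-)$ equals $\Phi^-(\phi_{\tau_-})$. Apply Lemma \ref{l-go}(2), with the lower sign, on $[\tau_-,\tau_-+\eta]$, and then finite speed of propagation. For $t\geq\tau_-+\eta$, we find that $u'_-(t)$ is a limit of families supported in
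\[
\overline B(\gamma(\tau_--\eta),\,r+t-\tau_--\eta).
\]
This ball does not meet the second ball in \eqref{cones}. Indeed, the centers are at distance $\tau_+-\tau_-+\eta$, while the radii add up to $\tau_+-\tau_--\eta+2r$. Hence (4) holds for $t\geq\tau_-+\eta$. Exchanging the roles of $\bu_-$ and $\bv_-$ gives (4) for $t\leq\tau_+-\eta$. These two ranges cover $[0,T]$. \qed

\section{Uniqueness results}

The data determine the integrals of the coefficients along light rays, in the following sense.

\begin{prop}\label{p-ray}
For almost every $\theta\in Z$, and every chord $(s_-,s_+)$ of $\gamma_\theta$ satisfying \textup{(A)} or \textup{(B)},
\begin{equation}\label{ray-a}
\int_{s_-}^{s_+}a(t,\gamma_\theta(t))\,dt=0 .
\end{equation}
Suppose in addition that $a=0$ on $\R\times N'$, where $N'=N$ in case \textup{(A)} and $N'$ is any fixed open set in case \textup{(B)}. Then, for almost every $\theta$ and every such chord whose closure lies in $N'$,
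\begin{equation}\label{ray-q}
\int_{s_-}^{s_+}q(t,\gamma_\theta(t))\,dt=0 .
\end{equation}
\end{prop}

There is nothing to prove if $(s_-,s_+)$ does not meet $(0,T)$. In the other case we use the notation of Section 5.

\subsection{Recovery of the damping coefficient}
For $d\in L^1L^\infty$ put
\[
\mathcal I(d)=\int_0^T\ip{d\,u_+'}{v_+'}\,dt .
\]
We apply Lemma \ref{l-orth} on the intervals between $0,\tau_-,\tau_+,T$. Together with Proposition \ref{p-go}(4), it gives
\begin{equation}\label{cross}
\int_0^T\ip{d\,u_+'}{v'}\,dt\approx\mathcal I(d),\qquad\int_0^T\ip{d\,u_-'}{v'}\,dt\approx0 .
\end{equation}
For $d\in L^1L^2$ define
\[
\mathcal P(d)=\int_Z\phi(\theta)^2\int_Id^\theta(t)\,\kappa^\theta(t)\,dt\,d\theta,\qquad
\mathcal W(d)=\int_W\Big(\int_Z|d^\theta(t)|^2\phi(\theta)^2d\theta\Big)^{1/2}dt ,
\]
where
\[
\kappa^\theta(t)=\exp\Big(-\frac12\int_{\sigma_2}^ta_2^\theta+\frac12\int_{\sigma_1}^ta_1^\theta\Big).
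\]
For fixed $\phi$, both $\mathcal P$ and $\mathcal W$ are continuous on $L^1L^2$.

We claim that, for $d\in L^1L^\infty$,
\begin{equation}\label{main}
\limsup|\E\,\mathcal I(d)-\mathcal P(d)|\leq C\,\mathcal W(d),
\end{equation}
with $C$ independent of $d$, $\delta$ and $\phi$. For $t\in I$, relations \eqref{prof} and \eqref{weyl} give $\E\ip{d\,u_+'}{v_+'}\to\int_Zd\,b_t\beta_t$. By \eqref{amp}, the integral of this limit over $I$ is $\mathcal P(d)$. For $t\in W$, one of the relations \eqref{prof} holds, say the first. Then Proposition \ref{p-go}(2) gives
\[
\limsup|\E\ip{d\,u_+'}{v_+'}|\leq[d\,u_+']\,[v_+']\leq C\norm{d\,b_t}_{L^2(Z)},
\]
and $|b_t|\leq C|\phi_t|$. If the second relation holds, we move $d$ onto $v'_+$ instead. For the remaining times the limit is zero, by Proposition \ref{p-go}(3). This proves \eqref{main}.

Now insert $\bu$ and $\bv$ into \eqref{id}. By Lemma \ref{l-sv}, the average of $|\int_0^T\ip{qu}{v'}dt|$ is $O(h)$. Thus \eqref{cross} gives $\mathcal I(a)\approx0$, and \eqref{main} yields
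\begin{equation}\label{ineq}
|\mathcal P(d)|\leq C\,\mathcal W(d)
\end{equation}
for $d=a$.

We next let $\rho\to0$. For $d\in L^1L^2$ put
\[
\epsilon_\rho(\theta)=\int_0^T\Big(\frac1{|B(\theta,\rho)|}\int_{B(\theta,\rho)}|d^{\theta'}(t)-d^\theta(t)|^2d\theta'\Big)^{1/2}dt .
\]
For fixed $t$, the integrand has norm at most $C\norm{d(t)}_{L^2}$ in $L^2(Z)$. This norm tends to zero as $\rho\to0$, as one sees by approximating $d(t)$ with continuous functions. Hence $\epsilon_\rho\to0$ in $L^2(Z)$. We may thus fix a sequence $\rho\to0$ along which $\epsilon_\rho(\theta)\to0$ for almost every $\theta$, simultaneously for $d=a_1,a_2,q$.

Let $\theta_0$ be a regular point with this property, at which $a_1^{\theta_0}$, $a_2^{\theta_0}$ and $q^{\theta_0}$ are integrable. Choose $\phi$ so that $\phi^2\leq C/|B(\theta_0,\rho)|$. The weight $\kappa^\theta$ is bounded, and
\[
\sup_t|\kappa^\theta(t)-\kappa^{\theta_0}(t)|\leq C\sum_{j=1,2}\norm{a_j^\theta-a_j^{\theta_0}}_{L^1}.
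\]
Therefore, for $d=a$ or $d=q$,
\[
\mathcal P(d)\to\int_Id^{\theta_0}\kappa^{\theta_0}dt,\qquad\mathcal W(d)\to\int_W|d^{\theta_0}|\,dt\qquad\text{as }\rho\to0 .
\]
Furthermore, $\kappa^{\theta_0}(t)$ is a constant multiple of $\exp(-\frac12\int_{t_-}^ta^{\theta_0})$. The constant is positive and bounded below independently of $\delta$. The set $W$ has measure at most $4\delta$. Letting $\delta\to0$, we conclude that whenever \eqref{ineq} holds for $d=a$ or $d=q$,
\begin{equation}\label{lim}
\int_{t_-}^{t_+}d^{\theta_0}(t)\exp\Big(-\frac12\int_{t_-}^ta^{\theta_0}\Big)dt=0 .
\end{equation}
For $d=a$, the left-hand side equals $2-2\exp(-\frac12\int_{t_-}^{t_+}a^{\theta_0})$. Since $a$ is real, \eqref{ray-a} follows.

\subsection{Recovery of the potential}
Assume the hypotheses of the second part of Proposition \ref{p-ray}. Then $au'\overline{v'}=0$. This is clear in case (A). In case (B) it follows from Proposition \ref{p-go}(5), for small $\delta$ and $\rho$. After multiplication by $\mu$, the identity \eqref{id} becomes
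\begin{equation}\label{idq}
\int_0^T\mu\ip{qu}{v'}\,dt=0 .
\end{equation}
Let $q^{(\ell)}$ be equal to $q$ where $|q|\leq\ell$ and to zero elsewhere. By \eqref{conv} and \eqref{cross},
\[
\int_0^T\mu\ip{q^{(\ell)}u}{v'}\,dt\approx i\int_0^T\ip{q^{(\ell)}(u_+'-u_-')}{v'}\,dt\approx i\,\mathcal I(q^{(\ell)}).
\]
We subtract this from \eqref{idq} and apply Lemma \ref{l-sv} to $q-q^{(\ell)}$. This gives
\[
\limsup\E|\mathcal I(q^{(\ell)})|\leq C_{\delta,\phi}\,\lVert q-q^{(\ell)}\rVert_{L^1L^p},
\]
where $C_{\delta,\phi}$ does not depend on $\ell$. By \eqref{main},
\[
|\mathcal P(q^{(\ell)})|\leq C\,\mathcal W(q^{(\ell)})+C_{\delta,\phi}\,\lVert q-q^{(\ell)}\rVert_{L^1L^p}.
\]
Letting $\ell\to\infty$, we obtain \eqref{ineq}, and hence \eqref{lim}, for $d=q$. For almost every $\theta_0$, the function $a^{\theta_0}$ vanishes almost everywhere on the chords contained in $N'$. So \eqref{lim} reduces to \eqref{ray-q}, and Proposition \ref{p-ray} is proved. \qed

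\subsection{Proof of the theorems}
Let $\mathcal G$ be a measurable set of oriented chords, all contained in an open set $\Omega'\subset\Omega$. We say that $\mathcal G$ \emph{determines} $\Omega'$ if every $F\in L^2(\Omega)$ whose integrals over almost all chords of $\mathcal G$ vanish is zero in $\Omega'$.

\begin{lem}\label{l-mom}
Suppose that $\mathcal G$ determines $\Omega'$. Let $f\in L^1L^2$ vanish outside $Q$. Assume that, for almost every $\theta$, we have $\int_{s_-}^{s_+}f(t,\gamma_\theta(t))\,dt=0$ for all chords of $\gamma_\theta$ that belong to $\mathcal G$. Then $f=0$ in $(0,T)\times\Omega'$.
\end{lem}

\begin{proof}
Replace $\theta$ by $\varphi_{-s}\theta$ and use Fubini's theorem. For almost every $\theta$ whose geodesic has a chord $(s_-,s_+)$ in $\mathcal G$, we obtain
\[
\int_{s_-}^{s_+}f(s+r,\gamma_\theta(r))\,dr=0\qquad\text{for almost every }s\in\R .
\]
Put $F_j=\int t^jf(t,\cdot)\,dt\in L^2(\Omega)$. Multiplying by $s^j$ and integrating in $s$ gives
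\[
\sum_{l=0}^j\binom jl\int_{s_-}^{s_+}(-r)^{j-l}F_l(\gamma_\theta(r))\,dr=0 .
\]
If $F_0,\dots,F_{j-1}$ vanish in $\Omega'$, only the term $l=j$ remains, and so $F_j$ vanishes in $\Omega'$. By induction this holds for all $j$. Since polynomials are dense in $C([0,T])$, we conclude that $f=0$ in $(0,T)\times\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Almost every chord satisfies (A), and by hypothesis the set of all chords determines $\Omega$. Relation \eqref{ray-a} and Lemma \ref{l-mom} give $a=0$. Then \eqref{ray-q} and Lemma \ref{l-mom} give $q=0$.
\end{proof}

In the Euclidean case we use three known facts about the X-ray transform $XF$ of a compactly supported function $F\in L^2(\R^n)$, $n\geq2$.
\begin{itemize}
\item[(X1)] If $XF$ vanishes on almost all lines that avoid a compact convex set $K$, then $F=0$ outside $K$. This is Helgason's support theorem \cite[Chapter I]{He}.
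\item[(X2)] If $XF$ vanishes on almost all lines whose direction lies in a nonempty open set, then $F=0$. Indeed, the analytic function $\widehat F$ then vanishes on an open set.
\item[(X3)] If $F=0$ in an open ball and $XF$ vanishes on almost all lines that meet this ball, then $F=0$ \cite[Theorem 1.2]{IM}.
\end{itemize}
The integral over a line of a function supported in $\overline\Omega$ is, for almost every line, the sum of its integrals over the chords on that line.

\begin{proof}[Proof of Theorem \ref{t1}]
Take $K=\emptyset$ in the first case of the theorem. Let $\mathcal G$ be the set of chords on lines that avoid $K$. Almost all of them satisfy (A), and $\mathcal G$ determines $\Omega\setminus K$ by (X1). Relation \eqref{ray-a} and Lemma \ref{l-mom} give $a=0$ in $(0,T)\times(\Omega\setminus K)$. Since $K\cap\Omega$ is a null set, $a=0$ almost everywhere. Then \eqref{ray-q} and Lemma \ref{l-mom} give $q=0$.
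\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(1) Let $\mathcal G$ be the set of chords whose direction $\omega$ satisfies $|\omega+\omega_0|<\eps$. For almost all of them, $\nu(y_-)\cdot\omega<0<\nu(y_+)\cdot\omega$. This implies $\nu(y_-)\cdot\omega_0>-\eps$ and $\nu(y_+)\cdot\omega_0<\eps$. So almost all chords of $\mathcal G$ satisfy (B). By (X2), $\mathcal G$ determines $\Omega$. Proposition \ref{p-ray} and Lemma \ref{l-mom} give first $a=0$ and then $q=0$.

(2) Let $\mathcal G$ be the set of chords going from $U$ to $V$. Since $\pd\Omega$ is connected, there is a point $y\in U\cap V$. We claim that if $x\notin\overline\Omega$ is close enough to $y$, then the chord on any line through $x$ has its nearer endpoint in $U\cap V$.

If this were false, there would be points $x_j\to y$ and $y_j\in\pd\Omega\setminus(U\cap V)$ such that the segments $[x_j,y_j]$ avoid $\Omega$. A subsequence would converge to a segment $[y,y']$, with $y'\in\pd\Omega$ and $y'\neq y$, that avoids $\Omega$. This contradicts strict convexity.

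The other endpoint of such a chord lies in $U\cup V$, so one of its two orientations belongs to $\mathcal G$. By (X3), applied to a small ball near $y$ outside $\overline\Omega$, the set $\mathcal G$ determines $\Omega$. We conclude as in (1).

(3) Let $\mathcal G$ be the set of chords on lines that avoid $K$. Both endpoints of these chords lie in $U\cap V$, so they satisfy (B). By (X1), $\mathcal G$ determines $\Omega\setminus K$. Relation \eqref{ray-a} and Lemma \ref{l-mom} give $a=0$ on $\R\times(N\setminus K)$. We may therefore use \eqref{ray-q} with $N'=N\setminus K$, and Lemma \ref{l-mom} gives $q=0$ in $(0,T)\times(\Omega\setminus K)$.
\end{proof}

\end{document}
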